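\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title{Gaussian fluctuations around the localization ray\\ in multicomponent coagulation equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mass conserving solutions of multicomponent coagulation equations are known to concentrate along a ray. We determine the width and the shape of this concentration for kernels, possibly depending on the composition of the clusters, which behave along the ray like the Brownian kernel. The composition of a cluster of size $\rho$ is asymptotically Gaussian, with covariance $\Sigma/\rho$ for a single matrix $\Sigma$, whose rank we identify. For a general class of kernels we prove an algebraic rate of localization, and we show that the Gaussian law holds whenever a tagged cluster forgets its initial size with an exponent larger than $1/2$. Finally, we prove that the Gaussian law is not universal among non-gelling kernels: it fails for the product kernel of any homogeneity between $1/2$ and $1$.
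\end{abstract}

\textbf{Keywords:} multicomponent Smoluchowski equation; localization; central limit theorem; Brownian kernel; anomalous fluctuations.

\tableofcontents

\section{Introduction}

\subsection{Motivation}

We study the long time behaviour of the coagulation equation
\begin{equation}\label{eq}
\partial_tf_t(x)=\frac12\int_{\{0<y<x\}}K(x-y,y)f_t(x-y)f_t(y)\,dy-f_t(x)\int_{\R^d_*}K(x,y)f_t(y)\,dy .
\end{equation}
The vector $x\in\R^d_*=[0,\infty)^d\setminus\{0\}$ lists the amounts of $d$ species in a cluster. Solutions are measures, so the discrete equation is included. We call $\rho=|x|=\sum_jx_j$ the size of $x$ and $\theta=x/\rho$ its composition. For a second cluster $y$ we write $r$ and $\theta'$. The initial data will satisfy
\begin{equation}\label{data}
\operatorname{supp}f_0\subset\{\rho\ge1\},\qquad\int\rho f_0=1,\qquad\int\rho^lf_0<\infty\quad\text{for all }l .
\end{equation}
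We consider continuous symmetric kernels such that, for $\rho,r\ge1$,
\begin{equation}\label{class}
c_1\le\frac{K(x,y)}{(\rho+r)^{\gamma+2p}(\rho r)^{-p}}\le c_2,\qquad p>0,\quad0\le\gamma+p<1,
\end{equation}
with $c_1>0$. The main example is the Brownian kernel, for which $\gamma=0$ and $p=1/3$:
\begin{equation}\label{brown}
k_B(\rho,r)=(\rho^{1/3}+r^{1/3})(\rho^{-1/3}+r^{-1/3}).
\end{equation}

Ferreira, Lukkarinen, Nota and Vel\'azquez \cite{FLNV} proved \emph{localization} for a class of kernels which also allows $p\le0$. At time $t$, most of the mass is carried by clusters with size of order $s(t)=t^{1/(1-\gamma)}$ and composition close to $\theta_0=\int xf_0$. This is a law of large numbers, and it comes without a rate. Localization has also been proved for stationary solutions with injection \cite{FLNV2} and for bilinear gelling kernels \cite{HKS,FK}.

The next question is how far the compositions are from $\theta_0$, and how they are distributed. For the constant kernel, explicit solutions show that the excess
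\[
z=x-\rho\theta_0=\rho(\theta-\theta_0)
\]
is asymptotically Gaussian with covariance proportional to $\rho$ \cite{L,KBN}. Vigil and Ziff \cite{VZ} proposed this Gaussian form as a general scaling law for non-gelling kernels. Matsoukas, Lee and Kim \cite{MLK} considered kernels which depend only on the sizes. They observed that the variance $\int\|z\|^2f_t$ is conserved for sum kernels and for specially prepared data, and they found numerically that it is nearly constant in other cases. The Gaussian law is widely used in aerosol and granulation modelling. To our knowledge it has not been proved for the Brownian kernel, even without dependence on the composition.

The excess of a cluster is the sum of the excesses of its constituents, but these are not independent. Indeed,
\begin{equation}\label{varid}
\frac d{dt}\int\|z\|^2f_t=\iint K(x,y)\,z(x)\cdot z(y)\,f_t(dx)f_t(dy).
\end{equation}
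The right-hand side measures the correlation between size and composition. If the mean composition at a given size differs from $\theta_0$ by $s^{-\kappa}$, this bias contributes about $s^{1-2\kappa}$ to the variance. Gaussian behaviour should therefore be expected for $\kappa>1/2$, and not for $\kappa<1/2$. The same threshold is familiar from P\'olya urns \cite{J}. A qualitative ergodic theorem cannot decide on which side a given kernel lies, and we will see that both sides occur among the classical kernels.

We allow the kernel to depend on the composition. We only require that it be approximated, at large sizes and near the ray, by a one-component kernel $k$. That is, for some $\alpha\in(0,1)$ and all $\rho,r\ge1$,
\begin{equation}\label{approx}
|K(x,y)-k(\rho,r)|\le Ck(\rho,r)\big(\varepsilon(x)+\varepsilon(y)\big),\qquad\varepsilon(x)=\|\theta-\theta_0\|^\alpha+\rho^{-\alpha}.
\end{equation}
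Here $k$ is symmetric, of class $C^2$, satisfies the bounds \eqref{class}, and
\begin{equation}\label{kreg}
|\rho\,\partial_\rho k|+|\rho r\,\partial_\rho\partial_rk|\le Ck .
\end{equation}
For example, \eqref{approx} holds with a multiple of $k_B$ if
\[
K(x,y)=E(\theta,\theta')\big(R(x)+R(y)\big)\big(R(x)^{-1}+R(y)^{-1}\big),\qquad R(x)=R_0(\theta)\rho^{1/3},
\]
where the symmetric sticking efficiency $E$ and the function $R_0$ are positive and H\"older continuous. It also holds for the transition kernel $(K^{-1}+K_{\rm bal}^{-1})^{-1}$ built from this $K$ and any ballistic kernel $K_{\rm bal}$ comparable to $(\rho^{1/3}+r^{1/3})^2(\rho^{-1}+r^{-1})^{1/2}$, because $K/K_{\rm bal}\le C\min(\rho,r)^{-1/6}$.

\subsection{Notations}

The Euclidean norm is $\|\cdot\|$. For a signed or complex measure $m$ on the space of clusters, $\pi m$ is its image under $x\mapsto\rho$. We set
\[
g_t=\pi f_t,\qquad\mu_t=\rho f_t,\qquad M_l(t)=\int\rho^lf_t,\qquad b=\gamma+p .
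\]
Thus $\mu_t$ is a probability measure. We abbreviate $s=s(t)$ and $s_0=s(t_0)$, and we often use $s^\gamma=s/t$. The positive constants $c,C$ may depend on $K$, $f_0$ and fixed exponents, but never on the times. We write $A\asymp B$ for $cB\le A\le CB$.

\subsection{Main results}

\begin{definition}\label{def:gauss}
Let $Z$ be a centred Gaussian vector in $\R^d$ with covariance $\Sigma$. A solution of \eqref{eq} obeys the Gaussian law with covariance $\Sigma$ if
\begin{equation}\label{gauss}
\lim_{t\to\infty}s\int\Big[\Psi\Big(\frac\rho s,\sqrt\rho\,(\theta-\theta_0)\Big)-\E\Psi\Big(\frac\rho s,Z\Big)\Big]f_t(dx)=0
\end{equation}
for every continuous $\Psi:(0,\infty)\times\R^d\to\R$ such that $|\Psi(r,\zeta)|$ is bounded by a polynomial in $r$, $1/r$ and $\|\zeta\|$.
\end{definition}

In other words, $\sqrt\rho\,(\theta-\theta_0)$ becomes Gaussian and independent of the rescaled size, with convergence of all moments. Our principal result is the following.

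\begin{theorem}\label{thm:brown}
Assume \eqref{data}, \eqref{class} with $\gamma=0$, $p=1/3$, and \eqref{approx} with $k$ a positive multiple of $k_B$. Then the solution of \eqref{eq} obeys the Gaussian law. Its covariance satisfies, for some $c>0$,
\begin{equation}\label{sigma}
\int z\otimes z\,f_t=\Sigma+O(t^{-c}),\qquad\ker\Sigma=\{e\in\R^d:\ e\cdot z=0\ \ f_0\text{-a.e.}\}.
\end{equation}
\end{theorem}

\begin{remark}
If the support of $f_0$ spans $\R^d$, then $\Sigma$ has the largest possible rank, $d-1$. The theorem also gives the exact rate of localization. If $f_0$ is not carried by a single ray, then
\[
\int\|\theta-\theta_0\|^2\mu_t\sim(\operatorname{tr}\Sigma)\,M_0(t)\asymp t^{-1},
\]
and the mass in the cone $\{\|\theta-\theta_0\|\le\delta(t)\}$ tends to $1$ if and only if $\sqrt t\,\delta(t)\to\infty$.
\end{remark}

The proof goes through two results for the whole class \eqref{class}. The first needs no regularity of the kernel beyond continuity.

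\begin{theorem}\label{thm:rate}
Under \eqref{data} and \eqref{class} there is $c>0$ such that $\int\|\theta-\theta_0\|^2\mu_t\le Ct^{-c}$ for $t\ge1$.
\end{theorem}

The second reduces the Gaussian law to an estimate for a linear equation in one size variable. Mixing is defined in Definition \ref{def:mix}. It means that a tagged cluster forgets its initial size at the rate $s^{-\kappa}$.

\begin{theorem}\label{thm:crit}
Assume \eqref{data}, \eqref{class}, \eqref{approx} and \eqref{kreg}. If the solution is mixing with an exponent $\kappa>1/2$, then it obeys the Gaussian law, and \eqref{sigma} holds.
\end{theorem}

The last theorem shows that the Gaussian law cannot hold for all non-gelling kernels. It concerns the discrete equation with a kernel which does not depend on the composition. This kernel corresponds to $p=-\gamma/2$, and it is covered by the localization theorem of \cite{FLNV}.

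\begin{theorem}\label{thm:counter}
Let $d=2$, $K(x,y)=(|x||y|)^{\gamma/2}$ with $1/2<\gamma<1$, and $0<\epsilon<\gamma-1/2$. Let $f_0=\frac12\delta_{(1,0)}+\frac1{2N}\delta_{(0,N)}$ with $N$ a sufficiently large integer. Then there are $c>0$ and $t_n\to\infty$ such that
\[
\mu_{t_n}\big\{|x_2-x_1|\ge c\,s(t_n)^{\gamma-\epsilon}\big\}\ge c .
\]
In particular, the laws of $\sqrt\rho\,(\theta-\theta_0)$ under $\mu_t$ are not tight as $t\to\infty$.
\end{theorem}

None of these results assumes or asserts that the size distribution converges to a self-similar profile. Whenever it does, \eqref{gauss} identifies the joint limit as the product of that profile and a Gaussian. The ballistic kernel satisfies the other hypotheses of Theorem \ref{thm:crit}, but we have not proved mixing with $\kappa>1/2$ for it, and the Gaussian law remains open in that case.

\subsection{Plan of the paper}

Section \ref{sec:def} introduces the tagged cluster and the notion of mixing. Theorems \ref{thm:rate} and \ref{thm:crit} are proved in Section \ref{sec:proof}. In Section \ref{sec:brown} we verify mixing for the Brownian kernel. The key step there is an explicit supersolution, whose length scale is the geometric mean of the sizes under $\mu_t$. Section \ref{sec:mom} contains the moment estimates, and Section \ref{sec:prod} the proof of Theorem \ref{thm:counter}.

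Several tools come from earlier work. The Lyapunov functional in Section \ref{sec:alg} is that of \cite{FLNV}. The tagged cluster process goes back to \cite{DFT}. Weighted $L^1$ distances between tail functions were used for uniqueness in \cite{FL}, and the moment estimates follow the methods of \cite{EM}.

\section{Definitions and auxiliary results}\label{sec:def}

We use the following well-posedness result, see \cite{N,FP,T}. Let $K$ be continuous and symmetric, with $0\le K\le C(\rho+r)^\lambda$ for $\rho,r\ge1$ and some $\lambda<1$, and let $f_0$ satisfy \eqref{data}. Then there is a unique family of nonnegative measures $f_t$ on $\{\rho\ge1\}$, starting at $f_0$ and with locally bounded moments of all orders, such that
\begin{equation}\label{weak}
\frac d{dt}\int\varphi f_t=\frac12\iint K(x,y)\,[\varphi(x+y)-\varphi(x)-\varphi(y)]\,f_t(dx)f_t(dy)
\end{equation}
for all measurable $\varphi$ of polynomial growth. This is what we call the solution. In particular $\int zf_t=0$. The next estimate is proved in Section \ref{sec:mom}.

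\begin{proposition}\label{prop:mom}
Under \eqref{data} and \eqref{class}, $M_l(t)\asymp s^{l-1}$ for $t\ge1$, for each $l\in\R$.
\end{proposition}

A \emph{mark} at time $t_0$ is a measurable function $w(x)$ such that $w/\rho$ is bounded and $\int wf_{t_0}=0$. For $t\ge t_0$ we treat $w$ as an additional coordinate, which is added in each collision and does not affect $K$. The result above applies to such extended clusters \cite{N}. By uniqueness the extended solution projects onto $f_t$, and we keep the same symbol for it. Each $e\cdot z$ is a mark at every time. For marks $w,\tilde w$, with primes denoting values on the second cluster, \eqref{weak} gives
\begin{align}
\frac d{dt}\int\phi(\rho)wf_t&=\iint Kw\,[\phi(\rho+r)-\phi(\rho)]f_tf_t,\label{mark1}\\
\frac d{dt}\int w\tilde wf_t&=\iint Kw\tilde w'f_tf_t.\label{mark2}
\end{align}

The \emph{tagged cluster} is the Markov process $X_t$ on $[1,\infty)$ with generator
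\[
L_t\phi(\rho)=\int k(\rho,r)[\phi(\rho+r)-\phi(\rho)]g_t(dr).
\]
Since $k\le C(\rho+r)$, it does not explode and it keeps moments finite. Let $P_{t_0,t}u$ be the solution of $\partial_tu_t=L_t^*u_t$ with $u_{t_0}=u$. Signed solutions with locally bounded moments have nonincreasing total variation. They are therefore unique, and Duhamel's formula holds. The same is true if $\phi(\rho+r)$ is multiplied in $L_t$ by a complex function $h_t(r)$ with $|h_t|\le1$.

Fix exponents $a_+\in(0,1)$ with $a_+\ge b$, and $a_-\ge p$. We define
\[
\omega_t(\rho)=(\rho/s)^{a_+}+(\rho/s)^{-a_-},\qquad
\|u\|_t=\sup\Big\{\Big|\int\phi\,du\Big|:\ |\phi|+|\rho\phi'|\le\omega_t\Big\},
\]
where $\phi$ is locally Lipschitz. We omit the index of $\omega$ when it is clear. Note that $\omega\ge1$ and $\|u\|_t\le\int\omega|u|$. By \eqref{class} and Proposition \ref{prop:mom}, for $t\ge1$ and every $j\ge0$,
\begin{equation}\label{omega}
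\omega(\rho+r)\le2\omega(\rho)\omega(r),\qquad K,k\le Cs^\gamma\omega(\rho)\omega(r),\qquad\int\omega^jf_t\le C/s .
\end{equation}
Using \eqref{kreg} in one variable after the other, we also have
\begin{equation}\label{bilin}
\Big|\iint k(\rho,r)u(d\rho)\tilde u(dr)\Big|\le Cs^\gamma\|u\|_t\|\tilde u\|_t .
\end{equation}

\begin{definition}\label{def:mix}
The solution is mixing with exponent $\kappa$ if, for some $a_\pm$ as above and some $C,T$,
\begin{equation}\label{mix}
\|P_{t_0,t}u\|_t\le C(s_0/s)^\kappa\|u\|_{t_0},\qquad t\ge t_0\ge T,
\end{equation}
for all signed measures $u$ on $[1,\infty)$ with zero total mass and finite moments of all orders.
\end{definition}

\section{Proof of the localization results (Theorems \ref{thm:rate}, \ref{thm:crit})}\label{sec:proof}

\subsection{An algebraic rate of localization}\label{sec:alg}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $\varpi(\rho)=(1+\rho/s)^{\gamma-1}$ and
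\[
\cH=\int\|\theta-\theta_0\|^2\mu_t,\qquad\cH_\varpi=\int\varpi\|\theta-\theta_0\|^2\mu_t,\qquad V=\int\|z\|^2f_t .
\]
Testing \eqref{weak} with $\|z\|^2/\rho$ gives
\[
\dot\cH=-\frac12\iint\frac K{\rho+r}\|\theta-\theta'\|^2\mu_t\mu_t .
\]
As $p>0$, we have $K/(\rho+r)\ge c(\rho+r)^{\gamma-1}\ge ct^{-1}\varpi(\rho)\varpi(r)$. Proposition \ref{prop:mom} gives $\int\varpi^{-1}\mu_t\le C$, and hence $\int\varpi\mu_t\ge c$. If $\bar\theta$ is the mean of $\theta$ with respect to $\varpi\mu_t$, it follows that $-t\dot\cH\ge c\int\varpi\|\theta-\bar\theta\|^2\mu_t$. Moreover,
\[
\|\theta_0-\bar\theta\|^2=\Big\|\int(\theta-\bar\theta)\mu_t\Big\|^2\le C\int\varpi\|\theta-\bar\theta\|^2\mu_t .
\]
Therefore $t\dot\cH\le-c\cH_\varpi$.

By \eqref{varid}, \eqref{omega} and the Cauchy--Schwarz inequality,
\[
\dot V\le Cs^\gamma\Big(\int\omega\|\theta-\theta_0\|\mu_t\Big)^2\le Cs^\gamma\cH_\varpi .
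\]
Thus $t\frac d{dt}(V/s)\le-\frac1{1-\gamma}V/s+C\cH_\varpi$. Finally, $\cH\le C(\cH_\varpi+V/s)$, because $1\le C(\varpi+\rho/s)$. For small $\eta>0$, the function $Y=\cH+\eta V/s$ then satisfies $t\dot Y\le-cY$, and the result follows.
\end{proof}

We can now bound the error made in replacing $K$ by $k$. We write $\|h\|_2$ for the norm in $L^2(f_t)$.

\begin{lemma}\label{lem:err}
Assume also \eqref{approx}. There is $\delta>0$ such that, for $t\ge1$ and all functions $h,\tilde h$ of a possibly marked cluster,
\begin{equation}\label{err}
\iint|K-k|\,|h|\,|\tilde h'|\,\omega(\rho)\omega(r)f_tf_t\le Ct^{-1}s^{-\delta}\|h\|_2\|\tilde h\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
By H\"older's inequality and Theorem \ref{thm:rate},
\[
\int\varepsilon^2f_t\le2\cH^\alpha M_{-\alpha/(1-\alpha)}^{1-\alpha}+2M_{-2\alpha}\le Cs^{-1-4\delta}
\]
for some $\delta>0$. Since $\varepsilon$ is bounded, \eqref{omega} gives $\|\varepsilon\omega^2\|_2\le Cs^{-1/2-\delta}$ and $\|\omega^2\|_2\le Cs^{-1/2}$. Now use $|K-k|\le Cs^\gamma\omega(\rho)\omega(r)(\varepsilon(x)+\varepsilon(y))$ and the Cauchy--Schwarz inequality.
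\end{proof}

\subsection{Convergence of the covariance}

In the rest of this section we assume the hypotheses of Theorem \ref{thm:crit}, and we decrease $\delta$ so that $\delta<\kappa-1/2$. For a mark $w$ at time $t_0$ we set
\[
u^w_t=\pi(wf_t),\qquad V_w(t)=\int w^2f_t,\qquad A_w=s_0^{1/2}\int|w|\,\omega_{t_0}f_{t_0}\le CV_w(t_0)^{1/2}.
\]

\begin{lemma}\label{lem:marks}
There are $C,T$ such that, for all $t\ge t_0\ge T$ and all marks $w,\tilde w$ at time $t_0$,
\begin{equation}\label{Vbound}
V_w(t)\le CV_w(t_0),\qquad s^{1/2}\|u^w_t\|_t\le C(s_0/s)^\delta A_w+Cs^{-\delta}V_w(t_0)^{1/2}.
\end{equation}
The limit $\Sigma(w,\tilde w)=\lim_{t\to\infty}\int w\tilde wf_t$ exists, and
\begin{equation}\label{cov}
\Big|\Sigma(w,\tilde w)-\int w\tilde wf_{t_0}\Big|\le CA_wA_{\tilde w}+Cs_0^{-\delta}V_w(t_0)^{1/2}V_{\tilde w}(t_0)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{mark1}, $\partial_tu^w_t=L_t^*u^w_t+m_t$, where $m_t$ has zero total mass. Lemma \ref{lem:err} with $h=w$ and $\tilde h=1$ gives $\|m_t\|_t\le Ct^{-1}s^{-1/2-\delta}V_w(t)^{1/2}$. Let $\bar V(t)=\sup_{[t_0,t]}V_w$. Duhamel's formula, \eqref{mix} and $\delta<\kappa-1/2$ yield
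\begin{equation}\label{duh}
s^{1/2}\|u^w_t\|_t\le C(s_0/s)^\delta A_w+Cs^{-\delta}\bar V(t)^{1/2}.
\end{equation}
On the other hand, \eqref{mark2}, \eqref{bilin} and \eqref{err} give
\begin{equation}\label{dcov}
t\Big|\frac d{dt}\int w\tilde wf_t\Big|\le Cs\|u_t^w\|_t\|u_t^{\tilde w}\|_t+Cs^{-\delta}V_w(t)^{1/2}V_{\tilde w}(t)^{1/2}.
\end{equation}
We take $\tilde w=w$, insert \eqref{duh} and integrate, to obtain $\bar V(t)\le CV_w(t_0)+Cs_0^{-\delta}\bar V(t)$. For large $T$ the last term can be absorbed, which proves \eqref{Vbound}. Integrating \eqref{dcov} over $[t_0,\infty)$ then gives \eqref{cov}.
\end{proof}

We apply the lemma to the marks $z_i$ at time $T$. Let $u^i_t=\pi(z_if_t)$, $V_{ij}=\int z_iz_jf_t$ and $\Sigma_{ij}=\lim V_{ij}$. Then
\begin{equation}\label{ubound}
\|u^i_t\|_t\le Cs^{-1/2-\delta},\qquad|V_{ij}-\Sigma_{ij}|+t|\dot V_{ij}|\le Cs^{-\delta}.
\end{equation}
This proves the first part of \eqref{sigma}.

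Higher moments follow. For $l>2$, let $Z_l=\int\|z\|^lf_t$. We use
\[
\|z+z'\|^l-\|z\|^l-\|z'\|^l\le C\big(\|z\|^{l-1}\|z'\|+\|z\|\|z'\|^{l-1}\big),
\]
together with \eqref{omega} and H\"older's inequality, to get $\dot Z_l\le Cs^\gamma Z_l^{1-1/l}s^{-1/l}s^{-1/2}$. Hence
\begin{equation}\label{Zl}
Z_l(t)\le Cs^{l/2-1}\qquad(l\ge2,\ t\ge1).
\end{equation}

\subsection{The Gaussian law}

We first show that the variance spreads over the sizes in proportion to the mass.

\begin{lemma}\label{lem:second}
For $t\ge T$ we have $\|\pi((z_iz_j-\Sigma_{ij}\rho)f_t)\|_t\le Cs^{-\delta/2}$.
\end{lemma}

\begin{proof}
Let $Q=z_iz_j-V_{ij}(t)\rho$ and $v_t=\pi(Qf_t)$. Since $\|\rho g_t\|_t\le C$, it suffices by \eqref{ubound} to estimate $v_t$. This measure has zero total mass, and \eqref{weak} gives
\[
\frac d{dt}\int\phi\,v_t=\iint KQ\,[\phi(\rho+r)-\phi(\rho)]f_tf_t+\iint K\phi(\rho+r)z_iz_j'f_tf_t-\dot V_{ij}\int\phi\rho\,g_t .
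\]
Suppose that $|\phi|+|\rho\phi'|\le\omega_t$. The last term is $O(t^{-1}s^{-\delta})$. Since $\|Q\|_2\le Cs^{1/2}$ by \eqref{Zl}, the replacement of $K$ by $k$ also costs $O(t^{-1}s^{-\delta})$. After this replacement the first term is $\int L_t\phi\,v_t$, and the second is $\iint F_r(\rho)u^i_t(d\rho)u^j_t(dr)$, where
\[
F_r(\rho)=k(\rho,r)\phi(\rho+r),\qquad|F_r|+|\rho F_r'|\le Cs^\gamma\omega(\rho)^2\omega(r)^2 .
\]
For $R\ge1$, we split $F_r$ by means of the cutoff $\vartheta=R/(R+\omega)$. It satisfies $|\rho\vartheta'|\le C\vartheta$, $\omega\vartheta\le R$ and $1-\vartheta\le\omega/R$. Thus
\[
\Big|\int F_r\,u_t^i\Big|\le Cs^\gamma\omega(r)^2\Big(R\|u^i_t\|_t+R^{-1}\int\omega^3|u_t^i|\Big).
\]
We choose $R=s^{\delta/2}$, and use \eqref{ubound} and $\int\omega^3(|u^i_t|+|u^j_t|)\le Cs^{-1/2}$. The second term is then $O(t^{-1}s^{-\delta/2})$.

We have shown that $\|\partial_tv_t-L_t^*v_t\|_t\le Ct^{-1}s^{-\delta/2}$. This source has zero total mass, so Duhamel's formula and \eqref{mix} finish the proof.
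\end{proof}

\begin{proposition}\label{prop:fourier}
There is $c>0$ such that, for each $\eta\in\R^d$, all large $t$ and all $\phi$ with $|\phi|+|\rho\phi'|\le1$,
\[
s\,\Big|\int\phi(\rho)\Big(e^{i\eta\cdot z/\sqrt s}-e^{-\rho\,\eta\cdot\Sigma\eta/(2s)}\Big)f_t\Big|\le C_\eta t^{-c}.
\]
\end{proposition}

\begin{proof}
Fix $t$ and let $\xi=\eta/\sqrt{s(t)}$. The functions $\chi_1=e^{i\xi\cdot z}$ and $\chi_2=e^{-\rho\,\xi\cdot\Sigma\xi/2}$ satisfy $|\chi_n|\le1$ and $\chi_n(x+y)=\chi_n(x)\chi_n(y)$. For $\tau\le t$ let $D_\tau=\pi((\chi_1-\chi_2)f_\tau)$. By \eqref{weak} and symmetry, for bounded $\psi$,
\[
\frac d{d\tau}\int\psi D_\tau=\iint K\,(\chi_1-\chi_2)(x)\Big[\psi(\rho+r)\frac{(\chi_1+\chi_2)(y)}2-\psi(\rho)\Big]f_\tau f_\tau .
\]
Let $h_\tau$ be the density of $\pi(\frac12(\chi_1+\chi_2)f_\tau)$ with respect to $g_\tau$, so that $|h_\tau|\le1$. If we replace $K$ by $k$, we obtain the linear equation of the tagged cluster with the factor $h_\tau(r)$ in the gain term. By \eqref{err}, the error has total variation at most $C\tau^{-1}s(\tau)^{-1-\delta}$. Hence, for $T\le t_0\le t$,
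\begin{equation}\label{D}
\int\phi D_t=\int\phi_0D_{t_0}+O(s_0^{-1-\delta}),\qquad
\phi_0(\rho)=\E\Big[\phi(X_t)\prod_nh_{\tau_n}(r_n)\,\Big|\,X_{t_0}=\rho\Big].
\end{equation}
The product runs over the jump times $\tau_n\in(t_0,t]$ of $X$, and the $r_n$ are the jump sizes. Clearly $|\phi_0|\le1$.

Let $\Lambda=s/s_0$. To estimate $\phi_0'$, we start two tagged clusters at $\rho$ and $\rho+\Delta$, and let them make the same jumps at the largest possible rate. Until one of them jumps alone, their distance is $\Delta$. By \eqref{kreg} and \eqref{omega}, and because $\omega_\tau(\rho)/\rho$ decreases in $\rho$, such a jump occurs at a rate at most $C\Delta\,\omega_\tau(\rho)/(\tau\rho)$. If there is none, the two products agree and the values of $\phi(X_t)$ differ by at most $\Delta/\rho$. As $\omega_\tau\le\Lambda^{a_-}\omega_{t_0}$ on $[t_0,t]$, we conclude that
\[
|\phi_0|+|\rho\phi_0'|\le C\Lambda^{1+a_-}\omega_{t_0}.
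\]

Taylor's formula gives
\[
\chi_1-\chi_2=i\xi\cdot z-\tfrac12\,\xi\cdot(z\otimes z-\rho\Sigma)\xi+O\big(\|\xi\|^3\|z\|^3+\|\xi\|^4\rho^2\big).
\]
We insert this in \eqref{D}. We bound the first term by \eqref{ubound} and the second by Lemma \ref{lem:second}. For the remainder we use only $|\phi_0|\le1$, \eqref{Zl} and Proposition \ref{prop:mom}. The result is
\[
s\Big|\int\phi D_t\Big|\le C_\eta\big(\Lambda^{3/2+a_-}s_0^{-\delta/2}+\Lambda^{-1/2}\big).
\]
It remains to choose $t_0$ so that $\Lambda$ is a sufficiently small positive power of $s$.
\end{proof}

Let $\nu_t$ be the image of $sf_t$ under $x\mapsto(r,\zeta)=(\rho/s,z/\sqrt s)$. By Proposition \ref{prop:mom} and \eqref{Zl}, every polynomial in $r$, $1/r$ and $\|\zeta\|$ has bounded integral with respect to $\nu_t$. The family $\nu_t$ is therefore tight on $(0,\infty)\times\R^d$, and such polynomials are uniformly integrable. By Proposition \ref{prop:fourier}, each limit point $\nu$ satisfies
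\[
\int\psi(r)e^{i\eta\cdot\zeta}d\nu=\int\psi(r)e^{-r\eta\cdot\Sigma\eta/2}d\nu\qquad\text{for all }\psi\in C^1_c(0,\infty),\ \eta\in\R^d .
\]
Thus, under $\nu$, the variable $\zeta/\sqrt r$ is independent of $r$ and has the law of $Z$. This proves \eqref{gauss}.

\subsection{The rank of the covariance}

To complete the proof of Theorem \ref{thm:crit} we must identify $\ker\Sigma$. Let $w=e\cdot z$. If $w=0$ $f_0$-a.e., this persists for all times, and $\Sigma e=0$. Suppose, for a contradiction, that $e\cdot\Sigma e=0$ although $V_w(0)>0$. Since the loss rate of each cluster is finite, $V_w(t)>0$ for all $t$. We will show that the normalized excess must grow sublinearly in the size, and that this is incompatible with its additivity.

For $t_0\ge T$ let
\[
\nu=s_0f_{t_0},\qquad\zeta=w/\sqrt{s_0V_w(t_0)} .
\]
Then $\int\zeta\,d\nu=0$, $\int\zeta^2d\nu=1$, $\int d\nu\asymp1$ and $\int\omega^4d\nu\le C$. By the Cauchy--Schwarz inequality, $\Sigma(w,\tilde w)=0$ for every mark $\tilde w$ at time $t_0$. We apply \eqref{cov} with $\tilde w=h-\int h\,d\nu/\int d\nu$, where $h/\rho$ is bounded. This gives
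\[
\Big|\int\zeta h\,d\nu\Big|\le C_1\int|h|\omega\,d\nu+Cs_0^{-\delta}\|h\|_{L^2(\nu)} .
\]
The choice $h=\zeta\mathbf 1_{\{|\zeta|>2C_1\omega\}}$ yields
\begin{equation}\label{sublin}
\int_{\{|\zeta|>2C_1\omega\}}\zeta^2d\nu\le Cs_0^{-\delta}\qquad\text{for every }t_0\ge T .
\end{equation}

For large $t_0$, at least half of $\int\zeta^2d\nu$ thus comes from $\{|\zeta|\le2C_1\omega\}$. Within this set, the region $\rho/s_0\notin[1/R,R]$ contributes little if $R$ is large, because $\int\omega^4d\nu\le C$. The region $|\zeta|<\eta$ contributes at most $C\eta^2$. On the rest, $\zeta$ is bounded. Hence there are $R,\eta>0$, independent of $t_0$, such that for one choice of the sign the sets
\[
E_j=\Big\{\pm w\ge j\eta\sqrt{s_0V_w(t_0)},\quad js_0/R\le\rho\le jRs_0\Big\}
\]
satisfy $s_0f_{t_0}(E_1)\ge\eta$.

We have $E_{j-1}+E_1\subset E_j$ and $K\ge c_js_0^\gamma$ on $E_{j-1}\times E_1$. During $[t_0,2t_0]$, the loss rate on $E_j$ is at most $C_j/t_0$. By induction on $j$, equation \eqref{eq} gives
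\[
s_0f_t(E_j)\ge c_j(t/t_0-1)^{j-1},\qquad t_0\le t\le2t_0,
\]
with constants $c_j>0$ independent of $t_0$.

Now define $\zeta$, $\omega$ and $\nu$ at the time $2t_0$. Since $V_w(2t_0)\le CV_w(t_0)$, on $E_j$ we have $|\zeta|\ge cj$ and $\omega\le Cj^{a_+}$. As $a_+<1$, we can fix $j$, independently of $t_0$, so that $E_j\subset\{|\zeta|>2C_1\omega\}$. The left-hand side of \eqref{sublin} at time $2t_0$ is then bounded below, which is impossible as $t_0\to\infty$. This concludes the proof of Theorem \ref{thm:crit}.\qed

\section{Mixing for the Brownian kernel}\label{sec:brown}

In this section we prove Theorem \ref{thm:brown}. After rescaling time we may assume $k=k_B$. Here $s=t$. For $\beta\ne1$ and $q=r/\rho$, define $H_\beta$ by
\[
k(\rho,r)\big[(\rho+r)^{-\beta}-\rho^{-\beta}\big]+|\partial_\rho k(\rho,r)|\int_\rho^{\rho+r}\xi^{-\beta}d\xi=-\rho^{-\beta}H_\beta(q).
\]
With $\sigma=\max(q,1/q)^{1/3}$, we have $k=2+\sigma+1/\sigma$ and $J:=\rho|\partial_\rho k|=\frac13(\sigma-1/\sigma)$. Thus
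\[
H_\beta(q)=k\big(1-(1+q)^{-\beta}\big)-J\,\frac{(1+q)^{1-\beta}-1}{1-\beta}.
\]

\subsection{Elementary inequalities}

\begin{lemma}\label{lem:H}
There is $\beta\in(1/3,1/2)$ such that, for all $q>0$,
\begin{equation}\label{H}
H_{\beta+1}(q)\ge\frac{3.9\,q}{1+q},\qquad\frac{H_\beta(q)}q\ge\frac{1.99}{1+q}-\frac14 .
\end{equation}
\end{lemma}

\begin{proof}
The following asymptotics are uniform in $\beta\in[0.4,0.5]$. As $q\to0$, $H_\beta\sim(\beta-\frac13)q^{2/3}$ and $H_{\beta+1}\sim(\beta+\frac23)q^{2/3}$. As $q\to\infty$, $H_{\beta+1}\sim(1-\frac1{3\beta})q^{1/3}$ and $H_\beta/q\to0$. So \eqref{H} holds outside a fixed compact subset of $(0,\infty)$. By continuity it suffices to prove the strict inequalities for $\beta=1/2$. In terms of $v=(1+q)^{-1/2}$, they read
\begin{align}
(1+v+v^2)k-2J&>3.9(1+v),\label{I1}\\
vk-2J&>(1+v)\Big(1.99v-\frac1{4v}\Big).\label{I2}
\end{align}
We will use that, for $\lambda\ge2/3$,
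\begin{equation}\label{amgm}
\lambda k-2J=2\lambda+(\lambda-\tfrac23)\sigma+(\lambda+\tfrac23)/\sigma\ge2\lambda+2\sqrt{\lambda^2-4/9}.
\end{equation}

\emph{Proof of \eqref{I1}.} Suppose first that $v\ge1/4$. Then $\lambda=1+v+v^2$ satisfies $\lambda\ge21/16$ and $\lambda\ge1.05(1+v)$. The right-hand side of \eqref{amgm} is thus at least $3.72\lambda>3.9(1+v)$.

If $v<1/4$, then $q=\sigma^3>15$ and $\sigma>2.4$. We must show that
\[
(k-2J)+kv^2+v(k-3.9)>3.9,\qquad\text{where }k-2J=2+\frac\sigma3+\frac5{3\sigma}.
\]
For $\sigma\ge5$ the first term is at least $4$ and the others are positive. Let $2.4\le\sigma\le5$. Since $k\ge4.8$ and $v^2\ge\frac{15}{16}\sigma^{-3}$, the first two terms add up to at least $2+G(\sigma)$, where $G=\frac\sigma3+\frac5{3\sigma}+\frac9{2\sigma^3}$. This function is convex, with $G(3)=\frac{31}{18}$ and $G'(3)=-\frac1{54}$. Hence $G\ge\frac{91}{54}>1.685$. Next, by the convexity of $k$ in $\sigma$,
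\[
k-3.9\ge\tfrac{16}3+\tfrac89(\sigma-3)-3.9>0.22\sqrt{1+\sigma^3}=0.22/v .
\]
The second inequality compares an affine function with a convex one, and it holds at both endpoints ($0.9>0.85$ and $3.2>2.5$). The sum of the three terms therefore exceeds $3.905$.

\emph{Proof of \eqref{I2}.} For $q\le1$ we have $v\in[2^{-1/2},1]$, and we use \eqref{amgm} with $\lambda=v$. On this interval the lower bound is concave in $v$, while the right-hand side of \eqref{I2} is convex. The inequality holds at both endpoints ($1.88>1.80$ and $3.49>3.48$).

For $q\ge1$ we rewrite \eqref{I2} as
\[
2J<vQ+\frac1{4v}+\frac14,\qquad Q=k-1.99(1+v)\ge\sigma+\frac1\sigma-2v .
\]
If $\sigma\le2$, then $2J\le1$ and $vQ+\frac1{4v}\ge\sqrt Q\ge(2-\sqrt2)^{1/2}>\frac34$, as required. If $\sigma\ge2$, then $v\le1/3$, so $Q\ge\frac89\sigma$. With $m=\sqrt\sigma$ we have $m^3\le1/v\le\sqrt{9/8}\,m^3$, and hence $vQ\ge4/(5m)$. It suffices to prove that
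\[
F(m)=\frac{m^3}4-\frac{2m^2}3+\frac14+\frac4{5m}+\frac2{3m^2}>0 .
\]
This is clear for $m\ge8/3$. For $1\le m\le8/3$ it follows from the convexity of $F$, since $F(2)=\frac3{20}$ and $F'(2)=-\frac1{30}$.
\end{proof}

\begin{lemma}\label{lem:ent}
For all $\rho,r>0$,
\[
0\le k(\rho,r)\big[(\rho+r)\log(\rho+r)-\rho\log\rho-r\log r\big]\le8\log2\,\sqrt{\rho r}.
\]
\end{lemma}

\begin{proof}
The lower bound is clear. By homogeneity and symmetry we may take $\rho=e^u$, $r=e^{-u}$, $u\ge0$. Let $m=\cosh(u/3)$, so that $k=4m^2$. The upper bound is equivalent to $D\ge0$, where
\[
D(u)=m^{-2}\log2-E(u),\qquad E(u)=\cosh u\,\log(2\cosh u)-u\sinh u .
\]
We have $D(0)=D'(0)=D(\infty)=0$ and $E-E''=1/\cosh u$. Using $\cosh u=4m^3-3m$, we compute
\[
(D-D'')\cosh u=\log2\,\Big(\frac{20m}9+\frac1m-\frac2{m^3}\Big)-1 .
\]
The right-hand side is increasing in $m\ge1$. It is negative at $m=1$, so it changes sign exactly once, say at $u_0$. On $[0,u_0]$ we have $D''\ge D$ with zero Cauchy data, and hence $D\ge0$. On $(u_0,\infty)$ we have $D''<D$, which excludes a negative minimum.
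\end{proof}

\subsection{Construction of a supersolution}

We introduce the size scale
\[
\ell(t)=\exp\int\log\rho\;\mu_t .
\]
Jensen's inequality gives $\ell\le M_2$ and $M_{1/2}^2\ge1/\ell$. In particular $\ell\asymp t$.

\begin{lemma}\label{lem:apriori}
For all large $t$ we have $M_0M_2\le7/3$ and $\dot\ell\le2.78\,\ell M_{1/2}^2$.
\end{lemma}

\begin{proof}
We use \eqref{weak} and replace $K$ by $k$, applying \eqref{err} with $h=\tilde h$ equal to $1$, $\rho$ and $\sqrt\rho$ in turn.

Since $k\ge4$ and $M_0\asymp1/t$, we get $\dot M_0\le-(2-o(1))M_0^2$. Hence $M_0\le(1+o(1))/(2t)$. Next, by H\"older's inequality,
\[
\dot M_2=2+2M_{4/3}M_{2/3}+o(1)\le2+2(M_0M_2)^{1/3}+o(1).
\]
The finite number $m=\limsup M_2/(2t)$ therefore satisfies $m\le1+m^{1/3}$. Since $(7/3)^{1/3}<4/3$, this forces $m<7/3$, which gives the first claim.

Finally, Lemma \ref{lem:ent} yields $\dot\ell/\ell\le4\log2\,M_{1/2}^2+o(1/t)$. The second claim follows because $4\log2<2.78$ and $M_{1/2}^2\asymp1/t$.
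\end{proof}

\begin{proposition}\label{prop:super}
Let $\beta$ be as in Lemma \ref{lem:H}, and let $W_t(\rho)=\rho^{-\beta}+\frac14\ell(t)\rho^{-\beta-1}$. For all large $t$ and all $\rho>0$,
\begin{equation}\label{super}
\partial_tW_t(\rho)+\int\Big[k(\rho,r)\big(W_t(\rho+r)-W_t(\rho)\big)+|\partial_\rho k(\rho,r)|\int_\rho^{\rho+r}W_t(\xi)\,d\xi\Big]g_t(dr)\le0 .
\end{equation}
\end{proposition}

\begin{proof}
After multiplication by $\rho^{\beta+1}$, the claim becomes
\[
\frac{\dot\ell}4\le\int\Big[\frac\ell4H_{\beta+1}(q)+r\,\frac{H_\beta(q)}q\Big]g_t(dr),\qquad q=r/\rho .
\]
Let $S=\int\frac r{\rho+r}g_t(dr)$. By Lemma \ref{lem:H} and $M_1=1$, the right-hand side is at least
\[
\big(\tfrac{3.9}4\ell+1.99\rho\big)S-\tfrac14 .
\]
The Cauchy--Schwarz inequality gives $M_{1/2}^2\le(1+\rho M_0)S$. Set $n=\ell M_0$. By Lemma \ref{lem:apriori}, $n\le7/3$ and $\dot\ell\le2.78(\ell+n\rho)S$. It thus suffices to prove
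\begin{equation}\label{final}
0.28\,\ell+(1.99-0.695\,n)\rho\ge\frac1{4S}.
\end{equation}

We have two upper bounds for $1/S$. From $1/\ell\le M_{1/2}^2\le(1+\rho M_0)S$ we get $1/S\le\ell+n\rho$. Jensen's inequality for $\mu_t$ gives $1/S\le M_2+\rho$.

If $n\le2.1$, then $1.99-0.695n\ge n/4$, and \eqref{final} follows from the first bound. If $2.1\le n\le7/3$, then $M_2\le7\ell/(3n)\le10\ell/9$. Hence $M_2/4\le0.28\ell$. Also $1.99-0.695n\ge1/4$, so \eqref{final} follows from the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:brown}]
Let $t_0$ be large, let $u$ be as in Definition \ref{def:mix}, and set $u_t=P_{t_0,t}u$ and $U_t(\xi)=u_t((\xi,\infty))$. Since the total mass is zero, $U_t$ vanishes for $\xi<1$. An integration by parts gives
\begin{align*}
\partial_tU_t(\xi)&=\int g_t(dr)\int_{(\xi-r,\xi]}k(\rho,r)u_t(d\rho)\\
&=\int\Big[k(\xi-r,r)U_t(\xi-r)-k(\xi,r)U_t(\xi)+\int_{\xi-r}^\xi\partial_\rho k(\rho,r)U_t(\rho)\,d\rho\Big]g_t(dr),
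\end{align*}
where terms in which $U_t$ is evaluated below $1$ are zero. We multiply by $W_t(\xi)\operatorname{sgn}U_t(\xi)$, keep the sign of the middle term, and bound the other two in absolute value. All the integrals converge, because the moments are finite. By Fubini's theorem, $\frac d{dt}\int W_t|U_t|$ is at most the integral of $|U_t(\rho)|$ times the left-hand side of \eqref{super}. Thus $\int W_t|U_t|$ is nonincreasing.

We choose $a_+=1-\beta\ge1/3$ and $a_-=\beta\ge1/3$. Since $\ell\asymp t$, we have $\omega_t(\rho)/\rho\asymp t^{\beta-1}W_t(\rho)$. Moreover $\int\phi\,u_t=\int\phi'U_t$, and the conditions $|\rho\phi'|\le\omega_t$, $\phi(t)=0$ imply $|\phi|\le C\omega_t$. Therefore
\[
\|u_t\|_t\asymp t^{\beta-1}\int W_t|U_t|\,d\rho .
\]
This proves \eqref{mix} with $\kappa=1-\beta>1/2$. The kernel $k_B$ satisfies \eqref{kreg}, so Theorem \ref{thm:crit} applies.
\end{proof}

\section{Moment estimates}\label{sec:mom}

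\begin{proof}[Proof of Proposition \ref{prop:mom}]
Let $\rho_+=\max(\rho,r)$ and $\rho_-=\min(\rho,r)$, so that $K\asymp\rho_+^b\rho_-^{-p}$. For $l<1$ we have $\rho^l+r^l-(\rho+r)^l\ge c\rho_-^l$. Hence
\begin{equation}\label{Ml}
\dot M_l\le-c\iint\rho_+^b\rho_-^{l-p}f_tf_t .
\end{equation}
For $l=\gamma$ the integrand is at least $(\rho r)^\gamma$, so $M_\gamma\le C/t=Cs^{\gamma-1}$. Interpolation with $M_1=1$ gives the upper bound for $l\in[\gamma,1]$, and in particular for $l=1-p$.

For $l\ge2$ we use $(\rho+r)^l-\rho^l-r^l\le C\rho_+^{l-1}\rho_-$ to get
\[
\dot M_l\le CM_{l-1+b}M_{1-p}\le CM_l^{1-\frac{1-b}{l-1}}\,t^{-1}s^{1-b}.
\]
Integrating, $M_l\le Cs^{l-1}$. Since $M_1=1$, H\"older's inequality now gives $M_l\ge cs^{l-1}$ for all $l\le1$.

For $l\le0$, the integrand in \eqref{Ml} is at least $\rho^br^{l-p}$. By Jensen's inequality,
\[
\dot M_l\le-cM_bM_{l-p}\le-c\,t^{-1}s^pM_l^{1+\frac p{1-l}} .
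\]
As $p>0$, integration gives $M_l\le Cs^{l-1}$. The remaining upper and lower bounds follow by interpolation.
\end{proof}

\section{Anomalous fluctuations for the product kernel}\label{sec:prod}

We now prove Theorem \ref{thm:counter}. In this section $b=\gamma/2\in(1/4,1/2)$ and $K=k=(\rho r)^b$. The mechanism is that the monomers, which all belong to one species, disappear only at the rate $1/t$. This decay is predicted by scaling theory \cite{Le}. The resulting bias is much larger than $s^{-1/2}$.

\begin{lemma}\label{lem:prod}
For $t\ge1$ and $R>0$,
\begin{equation}\label{prodest}
\int\min(\rho,R)g_t\le\frac{CR^{1-\gamma}}t,\qquad M_2\le Cs,\qquad M_3\le Cs^2,\qquad\int_0^tM_b\,d\tau\le\log t+C .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Theta_R=\int\min(\rho,R)g_t$ and $N_R=\int_{\{\rho\ge R\}}\rho^bg_t$. By \eqref{weak}, $\dot\Theta_R\le-RN_R^2/2$. Hence $\int_t^\infty N_r^2\le2\Theta_R(t)/r$ for $r\le R$. Since $\Theta_R\le\int_0^Rr^{-b}N_r\,dr$, Minkowski's inequality gives
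\[
I(t):=\int_t^\infty\Theta_R^2\le A\,\Theta_R(t),\qquad A=CR^{1-\gamma}.
\]
Thus $\dot I\le-I^2/A^2$ and $I\le A^2/t$. As $\Theta_R$ is nonincreasing, $\Theta_R\le2A/t$. The next two bounds follow from
\[
\dot M_2=M_{1+b}^2\le M_2^\gamma,\qquad\dot M_3=3M_{2+b}M_{1+b}\le CM_3^{(1+b)/2}s^b .
\]

For the last bound, let $n_j=g_t(\{j\})$, so that $\dot n_1=-M_bn_1$ and $0<n_1\le M_b$. We claim that $n_j\le C_jn_1$ for all times. If this holds for all smaller indices, then
\[
\frac d{dt}\frac{n_j}{n_1}\le M_b\Big(C_j'-(j^b-1)\frac{n_j}{n_1}\Big),
\]
and the claim follows by induction. Choose $j_0$ with $(2-2^b)j_0^b\ge8$. By \eqref{weak}, $-\dot M_b\ge4N_{j_0}^2$. Whenever $n_1/M_b$ is below a fixed small constant, the claim gives $N_{j_0}\ge M_b/2$. Then $-\dot M_b\ge M_b^2$, and $n_1/M_b$ has nonnegative derivative. It follows that $M_b\le Cn_1$ for all times. Therefore $\dot n_1\ge-Cn_1^2$ and $n_1\ge c/t$. Since $\int_0^tM_b=\log(n_1(0)/n_1(t))$, the lemma is proved.
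\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $w=x_2-x_1$ and
\[
V=\int w^2f_t,\qquad B=\int\rho^bwf_t,\qquad\Gamma=\int\rho wf_t .
\]
By \eqref{mark1} and \eqref{mark2}, $\dot V=B^2$ and $\dot\Gamma=M_{1+b}B$. Since $K=k$, the measures $2\pi(x_1f_t)$ and $2\pi(x_2f_t)$ are the laws of tagged clusters $X_t$ and $X_t'$, started at $1$ and at $N$. We couple them as follows. Whenever $X'$ jumps from a point $\xi$, the process $X$ makes a jump of the same size with probability $(X/\xi)^b$. Then $X\le X'$. Hence the tail function $U_t$ of $\pi(wf_t)$ is nonnegative, and
\[
B=b\int\rho^{b-1}U_t\,d\rho\ge0,\qquad\Gamma=\tfrac12\E(X_t'-X_t).
\]

\emph{Step 1: a lower bound for $\Gamma$.} Fix a small $\epsilon'>0$. The law of $X'_t$ is at most $2\rho g_t$. By \eqref{prodest} there is $\eta>0$ such that the event $\mathcal A=\{X_t'>\eta s\}$ has probability at least $1-\epsilon'$, for all $t\ge1$. In particular $M_{1+b}\ge cs^b$.

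Let $\xi_n\ge N$ be the points from which $X'$ jumps before time $t$. Its jump rate at $\xi$ is $\xi^bM_b$, so $\E\sum_n\xi_n^{-b}=\int_0^tM_b$. We take $N$ so large that $-\log(1-\xi^{-b})\le(1+\epsilon')\xi^{-b}$ for $\xi\ge N$. By Jensen's inequality, conditionally on $\mathcal A$, and by \eqref{prodest},
\[
\mathbb P(\mathcal A,\ X_t=1)=\E\Big[\mathbf 1_{\mathcal A}\prod_n(1-\xi_n^{-b})\Big]\ge(1-\epsilon')\exp\Big(-\frac{1+\epsilon'}{1-\epsilon'}\int_0^tM_b\Big)\ge c\,t^{-\frac{1+\epsilon'}{1-\epsilon'}} .
\]
On this event $X_t'-X_t\ge\eta s-1$. Since $s/t=s^\gamma$, for $\epsilon'$ small enough and $t$ large we obtain
\begin{equation}\label{Gamma}
\Gamma\ge c\,s^{\gamma-\epsilon}.
\end{equation}

\emph{Step 2: comparison of $V$ with $Y=\Gamma^2/s$.} The first bound in \eqref{prodest} gives $g_t((R,\infty))\le CR^{-\gamma}/t$. Integrating by parts, we get $\rho^b\int r^b\min(r/\rho,1)g_t(dr)\le C/t$ for all $\rho$. Consequently
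\[
\partial_\rho(L_t\rho^b)=b\rho^{b-1}\int r^b\big[(\rho+r)^b+\rho(\rho+r)^{b-1}-2\rho^b\big]g_t(dr)\ge-\frac Ct\rho^{b-1},
\]
because the bracket is at least $-\rho^b\min(r/\rho,1)$. As $U_t\ge0$, this yields $\dot B\ge-CB/t$. Thus $B\ge cB(t)$ on $[t,2t]$, and $\Gamma(2t)\ge c\,ts^bB(t)$. Equivalently, $t\dot V(t)\le CY(2t)$, and therefore
\begin{equation}\label{VY}
V(t)\le C+C\int_1^{2t}Y(\tau)\frac{d\tau}\tau .
\end{equation}

By \eqref{Gamma} and $\Gamma\le M_2$, there is $\lambda>0$ such that $ct^{2\lambda}\le Y(t)\le Cs$ for large $t$. The function $\bar Y(t)=\max_{1\le\tau\le t}\tau^{-\lambda}Y(\tau)$ is nondecreasing, unbounded and polynomially bounded. Hence $\bar Y(2t_n')\le C\bar Y(t_n')$ along some sequence $t_n'\to\infty$. Let $t_n\le t_n'$ be a point at which the maximum defining $\bar Y(t_n')$ is attained. Then $t_n\to\infty$, and \eqref{VY} gives $V(t_n)\le CY(t_n)$.

\emph{Step 3: conclusion.} Let $E=\{|w|>\Gamma/2\}$. Since $\Gamma=\int w\,\mu_t$,
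\[
\frac\Gamma2\le\int_E\rho|w|f_t\le V^{1/2}\mu_t(E)^{1/4}M_3^{1/4}.
\]
Thus $\mu_t(E)\ge cY^2/V^2$, which is bounded below along $t_n$. Together with \eqref{Gamma}, this proves the first assertion. The second follows because $z=\frac w2(-1,1)$, $\gamma-\epsilon>1/2$ and $\int\rho\,\mu_t\le Cs$.
\end{proof}

\end{document}
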